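\documentclass[12pt,reqno]{amsart}

\usepackage{amsfonts,amsthm,amsmath,amssymb}

\newcommand{\F}{{\mathbb F}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\Aut}{\textup{Aut}}
\newcommand{\tr}{\textup{Tr}}
\newcommand{\eps}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}
\title[Doubly transitive dual hyperovals]{Doubly transitive dimensional dual hyperovals with a solvable automorphism group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{dimensional dual hyperoval, doubly transitive group, universal cover, Singer group, power map, modular weight.}

\begin{abstract}
We complete the classification, up to covering, of the dimensional dual hyperovals with a doubly transitive automorphism group. By work of Yoshiara and Dempwolff, the remaining case is that of a solvable group and the field $\F_2$. We attach a permutation of $\F_{2^n}^*$ to such a dual hyperoval of rank $n$, and determine the permutations that occur. They form three families of power maps, together with a few permutations in rank six that come from a nearfield. Neither bilinearity nor the presence of a Singer cycle is assumed, and no computer calculation is used.
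\end{abstract}

\maketitle

\section{Introduction}

Let $U$ be a finite dimensional vector space over $\F_q$, and let $n\ge 3$. A {\it dimensional dual hyperoval} (DHO for short) of {\it rank} $n$ is a set $\cD$ of $\frac{q^n-1}{q-1}+1$ subspaces of dimension $n$ which span $U$, such that any two of them meet in a subspace of dimension one and any three meet trivially. These subspaces are the {\it members} of $\cD$. The group $\Aut(\cD)$ consists of the elements of $\Gamma L(U)$ that permute the members, and $\cD$ is {\it doubly transitive} if this action is. A DHO $\cD'$ in $U'$ is a {\it cover} of $\cD$, and $\cD$ is a {\it quotient} of $\cD'$, if some linear map $U'\to U$ carries the members of $\cD'$ isomorphically onto those of $\cD$. Every DHO has a {\it universal cover}, of which all its covers are quotients \cite{y_amb}. The universal cover of a doubly transitive DHO is again doubly transitive.

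A DHO over $\F_2$ is {\it bilinear} if its members can be written as $\{(x,B(x,s)):\,x\in\F_{2^n}\}$, $s\in\F_{2^n}$, for a biadditive map $B$. Two doubly transitive examples are the Huybrechts DHO \cite{huy}, with $B(x,s)=x\wedge s$, and the DHOs of Yoshiara \cite{y_fam}, with $B(x,s)=x^{2^J}s+xs^{2^I}$ and $I,J$ prime to $n$. Over $\F_4$ there is the Mathieu DHO of rank three, on whose members $M_{22}$ acts.

The problem of classifying the doubly transitive DHOs goes back to the work of Huybrechts and Pasini \cite{hp} on flag-transitive extensions of dual affine spaces. Yoshiara \cite{y_2tr} proved that, apart from the Mathieu DHO, the field is $\F_2$ and the group is of affine type. Dempwolff \cite{d_ns} showed that a nonsolvable affine group acts only on quotients of the Huybrechts DHO. For solvable groups, he classified in \cite{d_bil} the bilinear DHOs in which the stabilizer of a member contains a Singer cycle, that is, a cyclic group acting regularly on the other members. In \cite{d_cov} he found two classes of non-bilinear examples and determined the universal covers of the known ones. To our knowledge the solvable case has remained open without these two hypotheses.

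In this paper we settle the solvable case up to covering. In Section 3 we describe the universal cover by a single permutation $\pi$ of $\F_{2^n}^*$, and translate the DHO property into a statement about a functional equation. The complete list of permutations is given in Theorem \ref{thm_main}. In Section 4 we determine the additive solutions of the equation, and in Section 5 we treat the solutions of higher degree. Rank six behaves differently and is the subject of Section 6.

Families (i) and (ii) of Theorem \ref{thm_main} have bilinear quotients and a Singer cycle, so they fall under \cite{d_bil}, and we believe that family (iii) is among the examples of \cite{d_cov}. What we claim as new is the completeness of the list. The comparison of weights of a Singer group is a familiar tool, used for instance in \cite{d_bil}. Here we have only a subgroup of a Singer group, and we have to control the non-additive solutions as well.

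\section{Preliminaries}

We begin with the known reduction to the solvable case.

\begin{thm}[\cite{y_2tr,d_ns}]\label{thm_red}
Let $\cD$ be a doubly transitive DHO of rank $n\ge3$ over $\F_q$, other than the Mathieu DHO. Then $q=2$ and $\Aut(\cD)=TS$, where $T$ is an elementary abelian normal subgroup acting regularly on the members and $S$ is the stabilizer of a member. If $S$ is nonsolvable, then $\cD$ is a quotient of the Huybrechts DHO.
\end{thm}

Throughout, $n\ge3$, $N=2^n-1$ and $F=\F_{2^n}$. Congruences with no stated modulus are modulo $N$, and exponents of $2$ are read in $\Z_n$. For $A\subseteq\Z_n$ put $[A]=\sum_{i\in A}2^i$. For $i\in\Z_n$, let $\|i\|$ be the least absolute value of a representative. The {\it word} of a nonzero residue modulo $N$ is its binary expansion, regarded as a cyclic word of length $n$. Doubling rotates the word, negation complements it, and words are added with a cyclic carry. In particular, $2^i+2^j$ determines the multiset $\{i,j\}$, so a nonzero residue $2^i-2^j$ determines the pair $(i,j)$. Such a residue has the form $\pm2^u(2^a-1)$ with $a=\|i-j\|$.

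\begin{lemma}\label{lemma_prod}
For $1\le a\le b\le n/2$ put $P(a,b)=(2^a-1)(2^b-1)$. Then $P(a,b)\not\equiv0$, and the following hold.
\begin{enumerate}
\item If $P(a,b)\equiv\pm2^uP(a',b')$, then $b=b'$. If also $a\ne a'$, then $b=n/2$ and $\{a,a'\}$ is $\{1,b\}$ or $\{2,b-1\}$.
\item Let $n\ne6$ and $\eps=\pm1$. If $\eps2^uP(a,b)\equiv P(a,b)$, then either $(\eps,u)=(1,0)$, or $b=n/2$ and $(\eps,u)=(-1,b)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The word of $P(a,b)$ is $1^{a-1}\,0\,1^{b-a}\,0^{a-1}\,1\,0^{n-a-b}$, and it has $b$ ones. Hence $b=b'$, and a minus sign can occur only if $b=n/2$. In that case $-(2^b-1)\equiv2^b(2^b-1)$, so it suffices to consider rotations.

The word has one run of ones if $a=1$ or $a=b=n/2$, two if $1<a=b<n/2$, and three if $1<a<b$. For (1) it remains to treat three runs. If $a\ne a'$, the lengths of the runs of ones give $a+a'=b+1$, and those of the runs of zeros give $a+a'=n-b+1$. Thus $b=n/2$. Moreover $(b-a,a-1,1)$ is a rotation of $(a-1,b-a,1)$, with $a-1\ne b-a$, so $\{a,a'\}=\{2,b-1\}$. Finally, the word has a nontrivial rotational symmetry only if $(a,b,n)=(2,2,6)$ or $(2,3,6)$. This proves (2).
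\end{proof}

\begin{corollary}\label{cor_sidon}
Let $n\ne6$ and $1\le d<n/2$. If $(2^d-1)(2^i-2^j)\equiv(2^d-1)(2^{i'}-2^{j'})$, then $2^i-2^j\equiv2^{i'}-2^{j'}$.
\end{corollary}
\begin{proof}
By Lemma \ref{lemma_prod}, if one of the differences is zero then so is the other. Otherwise part (1) gives $\|i-j\|=\|i'-j'\|$, and part (2) gives the claim.
\end{proof}

\begin{lemma}\label{lemma_triple}
A multiset $\{x,y,z\}$ in $\Z_n$ is determined by $x+y+z\in\Z_n$ together with the residue of $2^x+2^y+2^z$.
\end{lemma}
\begin{proof}
The residue alone determines a multiset without repetition. If $\{x,x,y\}$ and $\{z,z,w\}$ are different and give the same residue, then $x\ne z$, $y=z+1$ and $w=x+1$. Their sums then differ by $x-z$.
\end{proof}

The {\it modular weight} of $Y$ is the least number of terms $\pm2^i$ whose sum is congruent to $Y$. We use the following formula from the theory of arithmetic codes.

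\begin{thm}[\cite{cl,vl}]\label{thm_weight}
The modular weight of $Y$ is the number of $i\in\Z_n$ for which the fractional part of $2^iY/N$ lies in the interval $(1/3,\,2/3]$.
\end{thm}

We call a divisor $e$ of $N$ {\it admissible} if there is an $s$ such that $es$ divides $n$ and every prime divisor of $e$ divides $2^s-1$. We say that $Y$ has {\it type} $\ell$ if it is written as $Y\equiv P-P'$, where each of $P,P'$ is a nonempty sum of at most $\ell$ powers of $2$.

\begin{lemma}\label{lemma_lift}
Let $n\ne6$, let $e$ be admissible, and let $Y\not\equiv0$ be a multiple of $N/e$ of type $\ell$.
\begin{enumerate}
\item If $\ell=6$, then $n\in\{12,18,20,21,36\}$. If $\ell=4$, then $n\in\{12,18\}$. If $\ell=3$, then $n=18$.
\item If $(n,\ell)=(18,3)$ or $(36,6)$, then the exponents in $P$ form a residue class modulo $6$, and those in $P'$ form that class shifted by $3$.
\end{enumerate}
\end{lemma}
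\begin{proof}
Let $f$ be the additive order of $Y$ modulo $N$. Then $f\mid e$ and $1<f\le n/2$. Take a shortest expression of $Y$ as a sum of terms $\pm2^i$. Its exponents are distinct, and no three consecutive integers occur as exponents with the same sign. Suppose that two cyclically successive exponents are at distance $g$. After a rotation the largest exponent in $\{0,\dots,n-1\}$ is $n-g$, and the sum is an integer $Y_0$ with
\[
N/f\le|Y_0|\le\tfrac74\,2^{n-g}-1 .
\]
Therefore $2^g<7f/4$.

For $\ell\le6$ we can take $g\ge n/12$, and this forces $n\le60$. In this range the admissible numbers $e>1$ are $3,5,7,9,15,27$, with $n$ a multiple of $6,20,21,18,60,54$ respectively. The inequality leaves the following cases, where the last row comes from Theorem \ref{thm_weight}.
\[
\begin{array}{c|cccccccc}
n&12&18&24&20&21&18&36&54\\
f&3&3&3&5&7&9&9&27\\ \hline
\text{modular weight}&6&9&12&10&7&6&12&18
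\end{array}
\]
The modular weight is at most $2\ell$. Suppose that equality holds and $f\in\{3,9\}$. Then $P-P'$ is a shortest expression, so all the distances $g$ equal $2$ if $f=3$, and $3$ if $f=9$. If $f=3$, then $|Y_0|\ge N/3$ forces all signs to agree, which is absurd. If $f=9$, then $|Y_0|\le N/7$, so $|Y_0|=N/9<2^{n-3}$ and the two leading signs differ. This holds for each rotation, so the signs alternate.

It remains to exclude $(n,\ell)=(21,4)$. Up to sign and rotation, all seven digits of $Y$ in base $8$ equal $1$. At least three digits of $P\equiv Y+P'$ are zero, and in those places $P'$ has digit $6$ or $7$. Then the word of $P'$ has at least six ones, a contradiction.
\end{proof}

\begin{lemma}\label{lemma_64}
Let $K=\F_4$ or $\F_8$. If an orbit of a subgroup of $\Gamma L(1,64)$ meets every coset of $K^*$ in $\F_{64}^*$, then it spans $\F_{64}$ over $\F_2$.
\end{lemma}
\begin{proof}
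The subgroup is transitive on the cosets. If $K=\F_4$, it contains a scalar of order $7$, so the span is an $\F_8$-subspace with more than $21$ elements. If $K=\F_8$, a Sylow $3$-subgroup is transitive on the nine cosets. Every element of order $3$ in $\Gamma L(1,64)$ preserves the set of cubes, so this Sylow subgroup has an element of order $9$. Such an element is irreducible on $\F_2^6$.
\end{proof}

\section{A function approach to doubly transitive dual hyperovals}

Let $\pi$ be a permutation of $F^*$, and put $\pi(0)=0$. Let $U(\pi)$ be the quotient of the $\F_2$-space $\bigoplus_{s\in F}Fv_s$ by the $\F_2$-span of the vectors $\pi(s+t)(v_s+v_t)$. Let $\cD(\pi)$ be the family of the images $X_s$ of the summands $Fv_s$. The additive maps from $U(\pi)$ to $F$ are the maps $xv_s\mapsto\sum_{j\in\Z_n}\phi_j(s)x^{2^j}$, where the functions $\phi_j:F\to F$ satisfy
\begin{equation}\label{eqn_main}
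\sum_{j\in\Z_n}\bigl(\phi_j(s+a)+\phi_j(s)\bigr)\pi(a)^{2^j}=0\qquad\text{for all }s,a\in F.
\end{equation}
Let $\cM$ be the space of solutions $\phi=(\phi_j)$. It contains the constants and is closed under the derivatives $\phi(s)\mapsto\phi(s+b)+\phi(s)$. For $a\ne0$ put
\[
R(a)=\Bigl\{x\in F:\ \sum_j\bigl(\phi_j(a)+\phi_j(0)\bigr)x^{2^j}=0\ \text{ for all }\phi\in\cM\Bigr\}.
\]
The next lemma is the usual construction of the universal cover \cite{y_amb}, written in these coordinates.

\begin{lemma}\label{lemma_key}
\begin{enumerate}
\item $\cD(\pi)$ is a DHO if and only if $R(a)=\{0,\pi(a)\}$ for all $a\ne0$.
\item Let $\cD$ be a DHO over $\F_2$ with a group $T=\{\tau_s:\,s\in F\}\cong(F,+)$ acting regularly on its members. Identify a member $X$ with $F$, and let $\pi(a)$ be the nonzero vector of $X\cap\tau_aX$. Then $\cD(\pi)$ is the universal cover of $\cD$.
\end{enumerate}
\end{lemma}
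\begin{proof}
The map $xv_s\mapsto x$ is well defined on $U(\pi)$. Hence each $X_s$ has dimension $n$, and $X_s\cap X_t$ consists of the $xv_s$ with $x(v_s+v_t)=0$ in $U(\pi)$, that is, with $x\in R(s+t)$. Since $\pi(a)\in R(a)$ and $\pi$ is injective, (1) follows.

In (2), $\tau_a$ interchanges $X$ and $\tau_aX$, so it fixes $\pi(a)$. Thus $xv_s\mapsto\tau_sx$ defines a linear map on $U(\pi)$ that is injective on each $X_s$. So $\cD(\pi)$ is a DHO and covers $\cD$. The defining relations of $U(\pi)$ only identify the common vectors of pairs of members, so they hold in every cover of $\cD$.
\end{proof}

Replacing $\pi$ by $c\pi^{2^u}$ with $c\in F^*$ does not change the isomorphism type of $\cD(\pi)$. We always assume that $\pi(1)=1$, and we call $\pi^{2^u}$ a {\it conjugate} of $\pi$. Let $S\le\Gamma L(1,2^n)$ be transitive on $F^*$, and let $\gamma_g$ be the field automorphism belonging to $g\in S$. A function $f:F^*\to F^*$ is {\it equivariant} if there are constants $\delta_g$ such that $f(ga)=\delta_gf(a)^{\gamma_g}$ for all $g$ and $a$. The identity is equivariant, and so are products and powers of equivariant functions.

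If $\pi$ is equivariant, the maps $xv_s\mapsto xv_{s+b}$ and $xv_s\mapsto\delta_gx^{\gamma_g}v_{gs}$ act on $U(\pi)$, and they act doubly transitively on the indices $s$. In this case $\cD(\pi)$ is a doubly transitive DHO if and only if
\begin{equation}\label{eqn_R}
R(1)=\F_2 .
\end{equation}

\begin{lemma}\label{lemma_equiv}
Suppose that the group $S$ in Theorem \ref{thm_red} is solvable. Then the identifications in Lemma \ref{lemma_key} can be chosen so that $S\le\Gamma L(1,2^n)$ and $\pi$ is equivariant. Let $C=S\cap F^*$, $h=|C|$ and $e=N/h$. Then $e$ is admissible, $2$ has order $n$ modulo $h$, and there is an integer $k$ prime to $h$ such that
\[
\pi(ca)=c^k\pi(a)\qquad\text{for all }c\in C,\ a\in F.
\]
\end{lemma}
\begin{proof}
The group $S$ acts faithfully on $T$ and on the member $X$ that it fixes. It is transitive on the nonzero elements of each, and $\pi$ intertwines the two actions. By Huppert's theorem \cite{hup}, a solvable transitive subgroup of $GL(n,2)$ is conjugate into $\Gamma L(1,2^n)$. So we may take both actions to be semilinear.

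If $n\ne6$, there is a prime $r$ modulo which $2$ has order $n$ \cite{zs}. Since $r>n$, an element of order $r$ in $S$ is a scalar in both actions, and its centralizer is the group of scalars in both. If $n=6$, the scalars in both actions are the elements of odd order that centralize an element of order $7$, and $21\mid h$. In either case $2$ has order $n$ modulo $h$, and $c\in C$ acts on $X$ as $c^k$ for a fixed $k$ prime to $h$. The field automorphism of $g\in S$ is determined by the action of $g$ on $C$, so it is the same in both actions.

Finally, as in \cite{foulser}, the cyclic group $S/C$ is transitive on $F^*/C\cong\Z_e$. If its order is $n/s$, then $es\mid n$, and a generator acts as $x\mapsto2^sx+x_0$. This map has no fixed point modulo a prime divisor of $e$, so each such prime divides $2^s-1$.
\end{proof}

A {\it relation} is an array $(c_{ij})_{i,j\in\Z_n}$ over $F$ such that
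\[
\sum_{i,j}c_{ij}\,a^{2^i}\pi(a)^{2^j}=0\qquad\text{for all }a\in F.
\]
The relations correspond to the additive solutions $\phi_j(s)=\sum_ic_{ij}s^{2^i}$ of \eqref{eqn_main}. Each one imposes the condition $\sum c_{ij}x^{2^j}=0$ on $x\in R(1)$. Squaring a relation shifts both indices by one. A nonzero relation is {\it minimal} if its support is minimal, and the minimal relations span all relations. A pair $(i,j)$ is {\it active} if it lies in the support of some relation.

Every function $F\to F$ is a unique linear combination of the monomials $s^{[A]}$ with $A\subseteq\Z_n$, where we take $0\le[A]\le N$. The {\it degree} of $s^{[A]}$ is $|A|$.

\begin{lemma}\label{lemma_degree}
Let $\phi\in\cM$ have degree $w\ge1$, and let $|B|=w-1$. Let $c_{ij}$ be the coefficient of $s^{[B\cup\{i\}]}$ in $\phi_j$ if $i\notin B$, and let $c_{ij}=0$ if $i\in B$. Then $(c_{ij})$ is a relation. In particular, if $s^{[A]}$ occurs in $\phi_j$ and $|A|=w$, then $(i,j)$ is active for all $i\in A$.
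\end{lemma}
\begin{proof}
Denote the array by $c^B$. Up to a constant, the derivative of $\phi_j$ in the directions $b_1,\dots,b_{w-1}$ is $\sum_B\Delta_B\sum_ic^B_{ij}s^{2^i}$, where $\Delta_B=\det(b_l^{2^i})_{1\le l<w,\,i\in B}$. So $\sum_B\Delta_Bc^B$ is a relation for all $b_1,\dots,b_{w-1}$. The functions $\Delta_B$ are linearly independent, because no two have a monomial in common.
\end{proof}

\begin{example}\label{ex_six}
Let $n=6$, let $\zeta\in F$ have order $9$, and put $\omega=\zeta^3$. Let $C$ be the group of nonzero cubes. For $\eps=\pm1$ and $\delta\in C$, put $\pi_{\eps,\delta}(a)=a^\eps\rho(a)$, where $\rho$ takes the values $1,\delta,\delta^5$ on $C,\zeta C,\zeta^2C$ respectively. Then $\pi_{\eps,\delta}$ is a permutation of $F^*$. It is equivariant for the nearfield group generated by $C$ and $a\mapsto\zeta a^4$.
\end{example}

We can now state the classification.

\begin{thm}\label{thm_main}
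Let $\cD$ be a doubly transitive DHO of rank $n\ge3$, other than the Mathieu DHO. Then the universal cover of $\cD$ is isomorphic to $\cD(\pi)$ for one of the following permutations $\pi$.
\begin{enumerate}
\item[(i)] $\pi(a)=a^k$, where $(2^J-1)k\equiv2^I-1\pmod{2^n-1}$ and $I,J$ are prime to $n$.
\item[(ii)] $\pi(a)=a^k$, where $n=2m$ with $m$ odd, $k\equiv1\pmod{2^m+1}$, and $k\equiv\pm3$ or $\pm3^{-1}\pmod{2^m-1}$.
\item[(iii)] $\pi(a)=a^{-(2^J+1)}$, where $1<\gcd(J,n)<n$ and $n/\gcd(J,n)$ is odd.
\item[(iv)] $n=6$ and $\pi=\pi_{\eps,\delta}$, where $\eps=-1$ and $\delta$ has order $21$, or $\eps=1$ and $\delta$ has order $7$, or $\eps=1$ and $\delta=(\omega\theta)^{\pm1}$ with $\theta^3+\theta^2+1=0$.
\end{enumerate}
Conversely, in each case $\cD(\pi)$ is a doubly transitive DHO and is its own universal cover.
\end{thm}

The proof takes up the rest of the paper. We first verify the converse for the power maps.

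\begin{lemma}\label{lemma_exist}
The permutations in \textup{(i)}, \textup{(ii)} and \textup{(iii)} satisfy \eqref{eqn_R}.
\end{lemma}
\begin{proof}
In each case the exponent $k$ is prime to $N$. A congruence $(2^J-1)k\equiv2^\alpha-2^\beta$ gives the relation $a^{2^\alpha}\pi(a)=a^{2^\beta}\pi(a)^{2^J}$, and hence $x^{2^J}=x$ for $x\in R(1)$. This settles (i).

In (ii) there is such a congruence with $J=m$. Put $P=2-2^m$, so that $P\equiv3\pmod{2^m+1}$ and $P\equiv1\pmod{2^m-1}$. If $k\equiv\pm3^{-1}\pmod{2^m-1}$, then $3k\equiv P$ or $-2^mP$, and we can also take $J=2$. If $k\equiv\pm3\pmod{2^m-1}$, then $Pk\equiv3$ or $-3\cdot2^m$, and we can also take $J=m-1$. Both values are prime to $m$.

In (iii) put $\sigma=2^J$, $d=\gcd(J,n)$ and $K=\F_{2^d}$. From $(\sigma-1)k=1-\sigma^2$ we get $R(1)\subseteq K$. Since $n/d$ is odd, we have
\begin{equation}\label{eqn_gold}
\tr_{F/K}\left(\frac{(s+a)^{\sigma+1}+s^{\sigma+1}}{a^{\sigma+1}}\right)=\tr_{F/K}\bigl((s/a)^\sigma+s/a+1\bigr)=1
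\end{equation}
for $a\ne0$. Let $\phi_j(s)=s^{2^j(\sigma+1)}$ for $j\equiv0,1\pmod d$, and $\phi_j=0$ otherwise. By \eqref{eqn_gold}, $\phi\in\cM$. This solution gives $x+x^2=0$ for $x\in R(1)$.
\end{proof}

\section{The additive solutions}

In this section and the next we assume that $n\ne6$, that $\pi$, $C$, $h$, $e$, $k$ are as in Lemma \ref{lemma_equiv}, and that \eqref{eqn_R} holds. The {\it weight} of a pair $(i,j)$ is $2^i+2^jk$ modulo $h$. Replacing $a$ by $ca$ and separating the characters of $C$, we see that all pairs in a minimal relation have the same weight. Two different pairs of the same weight differ in both coordinates.

A {\it binomial} is a relation with two terms. Since $\pi(1)=1$, up to a scalar and repeated squaring it has the form
\begin{equation}\label{eqn_bin}
a^{2^\alpha}\pi(a)=a^{2^\beta}\pi(a)^{2^J},\qquad\text{that is,}\qquad\pi(a)^{2^J-1}=a^{2^\beta(2^I-1)},
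\end{equation}
where $J\ne0$ and $I=\alpha-\beta$. Counting the values of the two sides gives
\begin{equation}\label{eqn_gcd}
\gcd(I,n)=\gcd(J,n).
\end{equation}
In particular $I\ne0$, so $J$ determines $\alpha$ and $\beta$. If $I=\eps J$ with $\eps=\pm1$, then $2^\beta(2^I-1)\equiv\eps2^u(2^J-1)$ for some $u$, and \eqref{eqn_bin} says that
\begin{equation}\label{eqn_pm}
\pi(a)=a^{\eps2^u}\rho(a),\qquad\rho(a)^{2^J-1}=1 .
\end{equation}

\begin{lemma}\label{lemma_binomial}
Every minimal relation is a binomial.
\end{lemma}
\begin{proof}
Suppose that a minimal relation has at least three terms. Then $\pi$ is not a power map, because distinct characters of $F^*$ are linearly independent. After squaring and passing to a conjugate of $\pi$, we may assume that the relation involves $(0,0)$. Let $(I,J)$ and $(I',J')$ be two of its other pairs. Then $-(2^J-1)k\equiv2^I-1\pmod h$, and similarly for $(I',J')$. Eliminating $k$, we find that $h$ divides
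\[
Y=\bigl(2^{J+I'}+2^{J'}+2^I\bigr)-\bigl(2^{J'+I}+2^J+2^{I'}\bigr).
\]
The two triples of exponents have the same sum. If $Y\not\equiv0$, then by Lemma \ref{lemma_lift} we have $n=18$ and the sums differ by $9$. So $Y\equiv0$, and the triples coincide by Lemma \ref{lemma_triple}. This forces $I=J$ and $I'=J'$. Thus all pairs of the relation are {\it diagonal}, that is, of the form $(j,j)$. Moreover,
\begin{equation}\label{eqn_diag}
(2^d-1)(k+1)\equiv0\pmod h,\qquad d=\gcd(J,J',n)\le n/3 .
\end{equation}

Put $z(a)=a\pi(a)$. We claim that every active pair is diagonal. Granting this, all solutions have degree at most one by Lemma \ref{lemma_degree}, and each relation reads $\sum c_{jj}z(a)^{2^j}=0$. Hence all values of $z$ lie in $R(1)=\F_2$. Then $\pi(a)=a^{-1}$, which is a contradiction.

To prove the claim, let $(i,j)$ be active with $i\ne j$, and let $(i',j')$ be another pair of the same weight. Then $X=2^i-2^j-2^{i'}+2^{j'}\not\equiv0$. By \eqref{eqn_diag}, $h$ divides $(2^d-1)X$. This residue has type $4$, and it is nonzero by Corollary \ref{cor_sidon}. So $n=12$ or $18$ by Lemma \ref{lemma_lift}.

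Let $n=18$. Then $73$ and $19$ divide $X$, since they divide $h$ but not $2^d-1$. Corollary \ref{cor_sidon}, applied with $(n,d)=(9,3)$, shows that $2^9-1$ divides $X$. Hence $X=(2^x-2^{x'})+(2^y-2^{y'})$ with $x'\equiv x$ and $y'\equiv y\pmod9$. A nonzero bracket has the form $2^x(1-2^9)$, and $2$ is a primitive root modulo $19$. So $19\mid X$ forces either both brackets to vanish, or both to be nonzero with $y=x+9$. In each case $X\equiv0$, a contradiction.

Let $n=12$, so that $h=3\cdot5\cdot7\cdot13$. By \eqref{eqn_diag}, $k\equiv-1\pmod{13}$. The first paragraph shows that any minimal relation with three or more terms has constant $i-j=u$, with $k\equiv-2^u\pmod{13}$, and so $u=0$. Therefore $(i,j)$ lies in a binomial \eqref{eqn_bin}. Its $J$ is not prime to $12$, as $\pi$ is not a power map. Hence $I=\pm J$ by \eqref{eqn_gcd}, and \eqref{eqn_pm} holds with $\eps2^u\equiv-1\pmod{13}$. If $I=-J$, we may take $\eps=-1$; then $u=0$ and the binomial is diagonal. Thus $\eps=1$, $u=6$ and $J\ne6$. We obtain $z(a)=a^{65}\rho(a)$, where $\rho$ takes its values in $\F_4$, $\F_8$ or $\F_{16}$.

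In the last case $k\equiv64\pmod7$, so \eqref{eqn_diag} gives $d=3$ and then $k\equiv-1\equiv64\pmod5$. The elements $g\in S$ for which $\gamma_g$ is trivial on $\F_{16}$ form a normal subgroup of index dividing $4$, which is still transitive on $F^*$. On this subgroup, $g\mapsto\rho(g1)$ is a homomorphism to $\F_{16}^*$. It is trivial on the Sylow $5$-subgroup, because $\rho(c)=c^{k-64}$ for $c\in C$. So $\rho$ takes its values in $\F_4$ after all.

By Lemma \ref{lemma_64}, the values of $z$ therefore span $\F_{64}$. The diagonal minimal relations are then the binomials $z^{2^j}=z^{2^{j+6}}$, contrary to our assumption.
\end{proof}

Let $\cJ$ be the set of all $J\in\Z_n\setminus\{0\}$ for which there is a binomial \eqref{eqn_bin}. Then $\cJ=-\cJ$. By \eqref{eqn_R} there is a nonconstant solution, so $\cJ$ is nonempty by Lemmas \ref{lemma_degree} and \ref{lemma_binomial}. From now on, $d$ is the greatest common divisor of $n$ and the elements of $\cJ$, and $K=\F_{2^d}$.

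\begin{lemma}\label{lemma_J}
After $\pi$ is replaced by a conjugate, one of the following holds.
\begin{enumerate}
\item $\pi$ is as in \textup{(i)} or \textup{(ii)} of Theorem \ref{thm_main}.
\item $d>1$ and $\cJ=\{J,-J\}$ for some $J$.
\item $d>1$, $n/d\ge4$ and $\pi(a)=a^{\pm1}\rho(a)$, where $\rho$ takes its values in $K^*$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $\cJ=\{J,-J\}$, then we have (2), or $d=1$ and \eqref{eqn_bin} gives (i). So assume that there are $J,J'\in\cJ$ with $J'\ne\pm J$. Eliminating $\pi$ from the two binomials gives
\begin{equation}\label{eqn_two}
2^{\beta'}(2^J-1)(2^{I'}-1)\equiv2^\beta(2^{J'}-1)(2^I-1).
\end{equation}
We apply Lemma \ref{lemma_prod}(1), noting that $I=n/2$ if and only if $J=n/2$ by \eqref{eqn_gcd}. Either $I=\pm J$ and $I'=\pm J'$, or else, up to interchanging the binomials,
\[
n=2m,\qquad I'=J'=m,\qquad\{\|I\|,\|J\|\}=\{2,m-1\},\qquad\|I\|\ne\|J\|.
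\]

Suppose that the second alternative occurs for some $J,J'$. By \eqref{eqn_gcd}, $m$ is odd, and so $m\ge5$. As $\gcd(J,m)=1$, the two binomials show that $\pi$ is a power map, say $\pi(a)=a^k$. The binomial with $J'=m$ allows us to assume that $k\equiv1\pmod{2^m+1}$. With $P=2-2^m$, the other one reads $3k\equiv\pm2^vP$ or $Pk\equiv\pm3\cdot2^v$. Reducing modulo $2^m+1$, we get $2^v\equiv\pm1$ modulo $(2^m+1)/3$. So $(2^m+1)/3$ divides $4^{\gcd(v,m)}-1$, and for odd $m\ge5$ this forces $m\mid v$. Reducing modulo $2^m-1$ now gives (ii).

Otherwise \eqref{eqn_pm} holds for each $J\in\cJ$, with parameters $\eps_J,u_J$. Fix $J\in\cJ$ with $J\ne n/2$. For $J'\ne\pm J$, the congruence \eqref{eqn_two} becomes
\[
(\eps_J2^{u_J}-\eps_{J'}2^{u_{J'}})(2^J-1)(2^{J'}-1)\equiv0 .
\]
Lemma \ref{lemma_prod}(2) gives $(\eps_J2^{u_J}-\eps_{J'}2^{u_{J'}})(2^{J'}-1)\equiv0$. Thus the same $\eps$ and $u$ serve for all of $\cJ$, and we may take $u=0$. Then $\rho$ takes its values in $K^*$. If $d=1$, then $\pi(a)=a^{\pm1}$, which falls under (i). If $d>1$ we have (3), since $|\cJ|\ge3$.
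\end{proof}

\section{Solutions of higher degree}

We now treat cases (2) and (3) of Lemma \ref{lemma_J}. By Lemma \ref{lemma_binomial}, every relation satisfies
\begin{equation}\label{eqn_K}
\sum_{i,j}c_{ij}x^{2^j}=0\qquad\text{for all }x\in K.
\end{equation}
Since $K\ne\F_2$, condition \eqref{eqn_R} requires a solution of degree at least two. By Lemma \ref{lemma_degree}, there must be two active pairs with the same $j$.

Let $H=\{c^{2^d-1}:\,c\in C\}$. A character $a\mapsto a^X$ is trivial on $H$ if and only if $h$ divides $(2^d-1)X$. If $\rho$ is the product of $\pi$ and a power map, and takes its values in $K^*$, then $\rho(ca)=\rho(a)$ for all $c\in H$.

\begin{lemma}\label{lemma_gold}
In case \textup{(2)} of Lemma \ref{lemma_J}, a conjugate of $\pi$ is as in \textup{(iii)} of Theorem \ref{thm_main}.
\end{lemma}
\begin{proof}
The active pairs with second coordinate $j$ are $(\alpha+j,j)$ and $(\beta-J+j,j)$, so these must be distinct. Every relation then has equal entries at $(\alpha+j,j)$ and $(\beta+j,j+J)$. By Lemma \ref{lemma_degree}, every $\phi\in\cM$ has degree at most two, and the quadratic part of $\phi_j$ has the form $\lambda_js^{2^{\alpha+j}+2^{\beta-J+j}}$.

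If $\lambda_j\ne0$, the same lemma with $B=\{\beta-J+j\}$ shows that $s^{2^{\beta-J+j}+2^{\beta+j}}$ has coefficient $\lambda_j$ in $\phi_{j+J}$. Hence $\beta=\alpha+2J$ and $\lambda_{j+J}=\lambda_j$. As this happens for some solution, $I=-2J$, and $n/d$ is odd by \eqref{eqn_gcd}. Pass to the conjugate with $\alpha=0$, and put $\sigma=2^J$. Then \eqref{eqn_bin} says that $\rho(a)=a^{\sigma+1}\pi(a)$ lies in $K$.

Up to constants, any solution now has the form $\phi_j(s)=\lambda_js^{2^j(\sigma+1)}+\sum_ic_{ij}s^{2^i}$, where $\lambda_j$ depends only on $j$ modulo $d$. Put $L(x)=\sum_{r=0}^{d-1}\lambda_rx^{2^r}$. By \eqref{eqn_gold}, equation \eqref{eqn_main} becomes
\begin{equation}\label{eqn_L}
L(\rho(a))+\sum_{i,j}c_{ij}\,a^{2^i-2^j-2^{j+J}}\rho(a)^{2^j}=0\qquad(a\ne0).
\end{equation}
We check that none of these powers of $a$ is trivial on $H$. The residue
\[
Y=(2^d-1)(2^i-2^j-2^{j+J})
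\]
has type $3$. It is nonzero, because the words of $(2^d-1)2^i$ and $(2^d-1)(2^j+2^{j+J})$ have $d$ and $2d$ ones. If $h\mid Y$, then Lemma \ref{lemma_lift} gives $n=18$, $6\mid J$ and $d\equiv3\pmod6$. This contradicts $d=\gcd(J,n)$.

Summing \eqref{eqn_L} over a coset of $H$, we get $L(\rho(a))=0$ for all $a\ne0$. So $(c_{ij})$ is a relation. By \eqref{eqn_K}, the condition that $\phi$ imposes on an element $x\in K$ for membership in $R(1)$ is just $L(x)=0$. Hence all values of $\rho$ lie in $R(1)$, and $\rho=1$.
\end{proof}

In case (3) there are solutions of higher degree, and we need one more fact about exponents. We call $A\subseteq\Z_n$ a {\it triple} if it consists of three elements that are congruent modulo $d$.

\begin{lemma}\label{lemma_cubic}
Let $d>1$ and $t=n/d\ge4$. Let $A$ be a triple, and let $B\ne A$ be a triple or a set of size one or two. If $a^{[A]}$ and $a^{[B]}$ agree on $H$, then $n=18$ and both $A$ and $B$ are residue classes modulo $6$.
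\end{lemma}
\begin{proof}
After a rotation, $A\subseteq d\Z_n$. Put $Z=[B]-[A]$ and $Y=(2^d-1)Z$, so that $h\mid Y$. If $Y\equiv0$, then all $t$ digits of $Z$ in base $2^d$ equal some $c$ with $1\le c\le2^d-2$. Then all digits of $[A]+Z$ are nonzero and $|B|\ge4$. So $Y\not\equiv0$.

In the expression for $Y$, a triple may be replaced by its complement in its class modulo $d$, with a change of sign. So $Y$ has type $3$ if $t=4$, and type $4$ if $t=5$. Both are excluded by Lemma \ref{lemma_lift}, since $t\mid n$. Thus $t\ge6$. As $Y$ has type $6$, Lemma \ref{lemma_lift} leaves the following cases. In each of them $e(2^d-1)Z\equiv0$.

\begin{enumerate}
\item $n=36$. By Lemma \ref{lemma_lift}(2), the sets $(A+d)\cup B$ and $A\cup(B+d)$ are residue classes modulo $6$, and $d\equiv3\pmod6$. The second is then the first shifted by $d$, so $A+2d=A$. This gives $36\mid6d$, a contradiction.

\item $(n,d)=(21,3)$. Here $Z$ has order $49$. The seven numbers $8^iZ/N$ are equally spaced modulo $1$, so the seven digits of $Z$ in base $8$ are distinct. At least four of them lie between $1$ and $5$, and these remain nonzero when $[A]$ is added. So $|B|\ge4$.

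\item $(n,d)=(20,2)$. The five digits of $Z$ in base $16$ equal some $c\le14$, and those of $[A]$ are at most $5$. Since $[B]$ has a zero digit, $c\ge10$. In the two or more places where $[A]$ has digit zero, $[B]$ has a digit between $10$ and $15$. Again $|B|\ge4$.

\item $(n,d)=(12,2)$. Here $Z$ has order $9$, so $3\nmid Z$. Since $3$ divides $[A']$ for every triple $A'$, we have $|B|\le2$. After an even rotation, the two digits of $Z$ in base $64$ are both $7$ or both $14$. The digits of $[A]$ lie in $\{0,1,4,5,16,17,20,21\}$, so there is no carry between the two places. The only sum that is a power of $2$ is $7+1$. This gives $|A|=2$, a contradiction.

\item $(n,d)=(18,2)$. Here $Z$ has order $9$ or $27$, so its modular weight is $6$ and $B$ is a triple. Then $3\mid Z$, so the order is $9$. Lemma \ref{lemma_lift}(2), applied to $Z$ with $e=9$, gives the conclusion.

\item $(n,d)=(18,3)$. Here $4161=1+64+64^2$ divides $Z$. Let $u_i$ and $v_i$ be the digits of $[A]$ and $[B]$ in base $64$, and put $w_i=v_i-u_i\in[-9,48]$. The number $(w_0-w_2)+64(w_1-w_2)$ is a multiple of $4161$ of absolute value at most $65\cdot57<4161$. Hence $w_0=w_1=w_2\ne0$. Up to order, $(u_i)$ is constant or one of $(1,1,8)$, $(1,8,8)$, $(0,1,9)$, $(0,8,9)$. If some $v_i$ is zero, then $B$ is empty or some $v_i$ equals $7$, and both are excluded. So each $v_i$ lies in $\{2^r,2^{r+3}\}$ for a fixed $r\le2$. Comparing differences, we find that $(u_i)$ and $(v_i)$ are both constant, as required.\qedhere
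\end{enumerate}
\end{proof}

\begin{lemma}\label{lemma_three}
Case \textup{(3)} of Lemma \ref{lemma_J} does not occur.
\end{lemma}
\begin{proof}
In this case $\cJ=d\Z_n\setminus\{0\}$. If $\pi(a)=a^{-1}\rho(a)$, only diagonal pairs are active, and we have seen that this is impossible. So $\pi(a)=a\rho(a)$, and the binomials link $(i,j)$ with $(j,i)$ for $i\equiv j\pmod d$. For $\phi\in\cM$ and $0\le r<d$, put
\[
\kappa_r(s,a)=\sum_{j\equiv r\ (d)}\bigl(\phi_j(s+a)+\phi_j(s)\bigr)a^{2^j}.
\]
If these functions vanished for every solution, we would have $K\subseteq R(1)$. So they do not all vanish for some $\phi$. Taking derivatives of $\phi$, we can arrange that they are independent of $s$ and still not all zero. We write them as $\kappa_r(a)$, and we may assume that $\phi(0)=0$. Then
\begin{align}
&\sum_r\rho(a)^{2^r}\kappa_r(a)=0\qquad(a\ne0),\label{eqn_k1}\\
&\kappa_r(x+y)+\kappa_r(x)+\kappa_r(y)=\sum_{j\equiv r\ (d)}\bigl(\phi_j(x)y^{2^j}+\phi_j(y)x^{2^j}\bigr).\label{eqn_k2}
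\end{align}
No monomial on the right of \eqref{eqn_k2} has degree at least two in both variables. So $\kappa_r$ has degree at most three. If $a^{[A]}$ occurs in $\kappa_r$ with $|A|=3$, then the terms of \eqref{eqn_k2} that are linear in $y$ show that every element of $A$ is congruent to $r$ modulo $d$. So $A$ is a triple, and it occurs in no other $\kappa_{r'}$. Also $\kappa_r(0)=0$.

Now separate the characters of $H$ in \eqref{eqn_k1}. By Lemma \ref{lemma_cubic}, the coefficient of every triple is zero, except possibly when $n=18$ and the triple is a residue class modulo $6$. The terms belonging to those classes have sum zero. As $d\in\{2,3\}$, this sum has the form $\sum_{j=0}^5c_jf(a)^{2^j}$ with $f(a)=a^{4161}\rho(a)$. The values of $f$ span $\F_{64}$ by Lemma \ref{lemma_64}, so all $c_j$ are zero.

Thus each $\kappa_r$ has degree at most two, and \eqref{eqn_k2} shows that $\phi$ is additive. By Lemma \ref{lemma_binomial} it is a combination of binomials, and for each binomial all the $\kappa_r$ vanish. This contradicts the choice of $\phi$.
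\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main} for $n\ne6$]
We apply Theorem \ref{thm_red}. If $S$ is nonsolvable, $\cD$ has the same universal cover as the Huybrechts DHO. By Lemma \ref{lemma_key} this is $\cD(\pi)$ with $\pi(a)=a$, which falls under (i). If $S$ is solvable, Lemmas \ref{lemma_equiv}, \ref{lemma_J}, \ref{lemma_gold} and \ref{lemma_three} give (i), (ii) or (iii). The converse follows from Lemmas \ref{lemma_key} and \ref{lemma_exist}.
\end{proof}

\section{Dual hyperovals of rank six}

Let $n=6$. The nonsolvable case is treated as above, so let $\pi$ be as in Lemma \ref{lemma_equiv}. Then $e=1$ or $3$.

If $e=1$, then $\pi(a)=a^k$. Since $2$ is a primitive root modulo $9$, we may take $k\equiv1\pmod9$. If $k\equiv\pm1\pmod7$, a conjugate of $\pi$ falls under (i). The other four residues modulo $7$ give (ii).

If $e=3$, then $S$ is generated by the group $C$ of cubes and a map $a\mapsto\zeta a^4$ with $\zeta$ of order $9$. We may take $k\equiv\eps=\pm1\pmod{21}$. Then $\rho(a)=a^{-\eps}\pi(a)$ is constant on the cosets of $C$, and $\rho(\zeta a^4)=\delta\rho(a)^4$ for some $\delta$. Iterating three times gives $\delta^{21}=1$, so $\pi=\pi_{\eps,\delta}$. If $\delta^3=1$ this is a power map, which has been dealt with. The following lemma therefore completes the proof of Theorem \ref{thm_main}.

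\begin{lemma}
Let $\delta=\omega^u\theta$, where $0\le u\le2$ and $\theta$ has order $7$. Then $\pi_{\eps,\delta}$ satisfies \eqref{eqn_R} if and only if $(\eps,\delta)$ is as in \textup{(iv)} of Theorem \ref{thm_main}.
\end{lemma}
\begin{proof}
For $\eta\in C$, let $v(\eta)$ be the function with values $(1,\eta,\eta^5)$ on $(C,\zeta C,\zeta^2C)$. Then $\rho=v(\delta)$, $a^{21}=v(\omega)$ and $v(\eta)v(\eta')=v(\eta\eta')$. As before, all pairs in a minimal relation have the same weight $2^i+\eps2^j$ modulo $21$.

First let $\eps=-1$. Pairs with different values of $I=i-j$ have different weights. So a minimal relation is a linear dependence among the functions $f_I^{2^j}$, where $f_I(a)=a^{2^I-1}\rho(a)$ and $I$ is fixed. We have $f_2^7=v(\omega^{u+1})$ and $f_4^7=v(\omega^{u+2})$.

If $u\ne0$, one of these is $1$, and the resulting binomial gives $R(1)\subseteq\F_8$. The relations with $I=0$ show that $R(1)$ lies in the $\F_2$-span of $1,\delta,\delta^5$. Since $\omega^{2u}=1+\omega^u$ and $\theta\ne\theta^5$, this span meets $\F_8$ in $\F_2$. So \eqref{eqn_R} holds.

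Now let $u=0$. For $I=1,5$ the six weights are distinct. For $I=2,4$ the only candidates are the conjugates of $f_I^8=f_I$, which fails. For $I=3$ there is no relation, by Lemma \ref{lemma_64}. So only diagonal pairs are active. By Lemma \ref{lemma_degree} all solutions have degree at most one, and $\delta\in R(1)$. Thus \eqref{eqn_R} fails.

Next let $\eps=1$. Up to squaring, the sets of two or more pairs of equal weight are
\[
\{(2,0),(0,2)\},\qquad\{(3,0),(0,3)\},\qquad\{(1,0),(0,1),(4,3),(3,4)\}.
\]
The first carries no relation, as $\delta^3\ne1$. The second carries one if and only if $u=0$. After division by $a^3$, a relation on the third reads
\begin{equation}\label{eqn_six}
c_0v(\omega^u\theta)+c_1v(\omega^{2u}\theta^2)+c_3v(\omega^{1+2u}\theta)+c_4v(\omega^{1+u}\theta^2)=0 .
\end{equation}
For $u=1$ the second and fourth functions coincide, and for $u=2$ the first and third do. So for each $u$ there is a binomial with $J=3$, and $R(1)\subseteq\F_8$. The coefficients in \eqref{eqn_six} have sum zero, so this relation imposes the condition $(c_0+c_3)(x+x^2)=0$ on $x\in\F_8$.

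If $u=0$, there is a nonzero relation \eqref{eqn_six}, since the four functions lie in a space of dimension three. It has $c_0+c_3\ne0$, because $v(\theta)+v(\omega\theta)=(0,\omega^2\theta,\omega\theta^5)$ and $v(\theta^2)+v(\omega\theta^2)=(0,\omega^2\theta^2,\omega\theta^{10})$ are independent. So \eqref{eqn_R} holds.

If $u=1$ or $2$, put $\eta=\theta$ or $\theta^{-1}$ respectively. Up to a common factor, the three distinct functions in \eqref{eqn_six} are $v(1)$, $v(\omega)$ and $v(\omega^2\eta)$. They are dependent if and only if $1+\eta+\eta^5=0$, that is, $\eta^3+\eta^2+1=0$. In a dependence the coefficient of $v(\omega^2\eta)$ is nonzero, and it equals $c_0+c_3=c_1+c_4$. So \eqref{eqn_R} holds in that case. If they are independent, all minimal relations are binomials with $J=3$, and each $j$ belongs to only one active pair. Then $R(1)=\F_8$ by Lemma \ref{lemma_degree}.
\end{proof}

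\begin{corollary}
The universal cover of a doubly transitive DHO over $\F_2$ of rank $n\ge3$, $n\ne6$, admits the group $A\Gamma L(1,2^n)$ in its natural action on the members.
\end{corollary}

We close with a remark on the scope of Theorem \ref{thm_main}. Every doubly transitive DHO over $\F_2$ is the quotient of one of the listed $\cD(\pi)$ by a subspace that is invariant under a doubly transitive group and meets each $X_s+X_t$ trivially. We have not enumerated these subspaces. Nor have we determined the isomorphisms between the entries of the list.

\end{document}
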